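\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title{Convex $\lambda$-self shrinkers with a prescribed number of faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Chang's embedded $m$-symmetric $\lambda$-self shrinking curves to every dimension. For each $m\geq n+2$ and each $\lambda\leq-C_nm^{1/n}$, we construct a closed, strictly convex $\lambda$-self shrinker in $\mathbb{R}^{n+1}$ shaped like a rounded polytope with $m$ faces. The number of convex solutions therefore grows at least like $|\lambda|^n$. The rescaled limits as $\lambda\to-\infty$ include all regular polytopes, as well as polytopes given by optimal spherical codes. We also obtain symmetric solutions in an explicit range of $\lambda$.
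\end{abstract}

\maketitle

\section{Introduction}

A hypersurface $\Sigma\subset\mathbb{R}^{n+1}$ is a $\lambda$-self shrinker, or $\lambda$-hypersurface, if
\begin{equation}\label{main}
H=\langle x,\nu\rangle+\lambda .
\end{equation}
Here $\nu$ is the outer unit normal and $H$ is the sum of the principal curvatures, taken positive on spheres.

The solutions are the critical points of the Gaussian area $\int_\Sigma e^{-|x|^2/2}$ under variations that preserve the enclosed Gaussian volume. McGonagle and Ross \cite{MR} studied them from this point of view, and Cheng and Wei \cite{CW} in connection with a weighted volume-preserving flow.

\begin{exa}\label{basic}
Let $\lambda<0$. Two kinds of solutions will be used below:
\begin{enumerate}
\item the hyperplanes $\langle x,\xi\rangle=|\lambda|$, where $|\xi|=1$ and $\nu=\xi$;
\item the sphere about the origin of radius $r_0=\frac12(\sqrt{\lambda^2+4n}-\lambda)$.
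\end{enumerate}
\end{exa}

For $\lambda=0$, equation \eqref{main} describes the self-shrinkers of mean curvature flow, and every closed convex solution is round \cite{AL,Hu}. The same is true for $\lambda>0$ \cite{Ch,He}.

Chang \cite{Ch} discovered that this rigidity fails for curves when $\lambda<0$. There are noncircular embedded solutions with $2$-fold symmetry for $-\frac2{\sqrt3}<\lambda<0$. There are also solutions with $m$-fold symmetry, for some $m>2$, whenever $\lambda<-\frac7{2\sqrt2}+\delta$, where $\delta>0$ is a small constant. The same argument gives a curve for each $m\geq3$ as soon as $\lambda<-(m^2-2)/\sqrt{m^2-1}$. For later work involving $\lambda$-curves, see Cernomazov \cite{Ce} and Milman \cite{Mi}.

Cheng, Lai and Wei \cite{CLW1} carried the first of Chang's two theorems to higher dimensions: they found a nonround convex hypersurface of revolution for $-\frac{2}{\sqrt{n+2}}<\lambda<0$. Other closed embedded examples are due to Ross \cite{Ro}, to Cheng, Lai and Wei \cite{CLW2}, and to Lai and Wei \cite{LW}. Each of these constructions reduces \eqref{main} to an ODE.

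Our subject is the higher dimensional form of Chang's second theorem. Call a point of $\Sigma$ a \emph{face point} if $|x|$ has a local minimum there. We say that $\Sigma$ has \emph{$m$ faces} if it has exactly $m$ face points. On a polytope circumscribed about a sphere centered at the origin, these are the points of tangency. Chang's curve with $m$ periods has $m$ faces.

\begin{thm}\label{faces}
For each $n\geq1$ there is a constant $C_n$ with the following property. For every integer $m\geq n+2$ and every $\lambda\leq-C_nm^{1/n}$, equation \eqref{main} has a smooth, closed, strictly convex solution with $m$ faces. Its face points are at mutual distance at least $1$, and its symmetry group is finite.
\end{thm}

A congruence between two closed solutions fixes the origin, since $\langle x_0,\nu\rangle$ cannot vanish identically on a closed hypersurface unless $x_0=0$. Hence there are at least $(|\lambda|/C_n)^n-n-2$ noncongruent convex solutions for each $\lambda<0$.

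Next we describe the shapes. For a finite subset $X$ of the unit sphere $\mathbb{S}^n$, let $\ell(X)$ be the least angular distance between two of its points, and put
\[
P_X=\{x:\langle x,\xi\rangle\leq1\text{ for all }\xi\in X\}.
\]
This set is bounded exactly when $X$ lies in no closed hemisphere. Let $G\subset O(n+1)$ be a finite group, possibly trivial. Call a $G$-invariant $m$-point set $X$ \emph{$G$-jammed} if every nearby $G$-invariant $m$-point set $X'$ with $\ell(X')\geq\ell(X)$ is the image of $X$ under an orthogonal map commuting with $G$.

\begin{thm}\label{shapes}
The following limits hold in the Hausdorff distance.
\begin{enumerate}
\item Let $X$ be a $G$-jammed $m$-point set with $P_X$ bounded. For all sufficiently negative $\lambda$ there is a closed, strictly convex, $G$-invariant solution $\Sigma_\lambda$ with $m$ faces, and $\Sigma_\lambda/|\lambda|\to\partial P_X$ as $\lambda\to-\infty$. In particular, every centered regular polytope of inradius $1$ occurs as such a limit.
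\item Fix $m\geq2n+3$. The solutions $\Sigma_\lambda$ in Theorem \ref{faces} can be chosen so that every sequence $\lambda\to-\infty$ has a subsequence along which $\Sigma_\lambda/|\lambda|\to\partial P_X$, where $X$ maximizes $\ell$ among all $m$-point subsets of $\mathbb{S}^n$.
\end{enumerate}
\end{thm}

We do not compute $C_n$. If only the symmetry is prescribed, the range of $\lambda$ can be made explicit.

\begin{thm}\label{explicit}
Let $G\subset O(n+1)$ act irreducibly on $\mathbb{R}^{n+1}$ and fix a nonzero spherical harmonic of degree $j\geq3$. If
\[
\lambda<-\frac{(j-1)(j+n)-n}{\sqrt{(j-1)(j+n)}},
\]
then there is a closed, strictly convex, $G$-invariant solution that is not a round sphere. In particular, nonround convex solutions exist for all $\lambda<-\frac{n+6}{\sqrt{2n+6}}$.
\end{thm}

For $n=1$ the last bound is Chang's value $-\frac7{2\sqrt2}$, without the extra $\delta$. The new content of all three theorems is the case $n\geq2$.

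\begin{rmk}
The exponent $1/n$ in Theorem \ref{faces} cannot be lowered. At a face point of a convex solution enclosing the origin, we have $0\leq H=|x|+\lambda\leq n/|x|$. Thus $|\lambda|\leq|x|\leq|\lambda|+\sqrt n$. This shell contains at most $C(1+|\lambda|)^n$ points at mutual distance at least $1$.
\end{rmk}

To prove Theorems \ref{faces} and \ref{shapes}, we minimize an energy with $m$ faces held in place and then maximize over their positions. This scheme, and its link with sphere packing, come from the work of Gui and Wei \cite{GW} on spike solutions of semilinear Neumann problems. Ao, Wei and Zeng \cite{AWZ} reached the optimal order for the number of spikes by estimating the effect of one added spike, and we borrow that idea too. Our equation is quasilinear, and its solutions can bend sharply along the edges of the polytope. We avoid any analysis of these bends through a change of variable that makes the energy convex away from the face points.

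Section 2 rewrites \eqref{main} as an equation on a sphere and introduces the change of variable. Section 3 studies the energy as a function of the positions of the faces and proves the three theorems. Section 4 gives examples in $\mathbb{R}^3$ and a conjecture.

\section{Setting up the equation on a sphere}

Put $R=-\lambda>0$, $\eps=R^{-2}$ and $h=\langle x,\nu\rangle$. Let $M$ be the sphere of radius $R$ about the origin. For a function $u$ on $M$, write, in an orthonormal frame,
\[
\rho=e^{\eps u},\qquad W=\sqrt{1+\eps|\nabla u|^2},\qquad \sigma^{ij}=\delta^{ij}-\frac{\eps u_iu_j}{W^2}.
\]
On the radial graph $\Sigma=\{\rho(\omega)\omega:\omega\in M\}$ we have
\begin{equation}\label{graph}
h=\frac{R\rho}{W},\qquad H=\frac{n-\sigma^{ij}u_{ij}}{R\rho W},\qquad
\langle x,\nabla^\Sigma f\rangle=\frac{\nabla u\cdot\nabla f}{W^2}
\end{equation}
for any function $f$. So $\Sigma$ solves \eqref{main} exactly when $Q[u]=0$, where
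\begin{equation}\label{Q}
Q[u]=\sigma^{ij}u_{ij}-n+R^2\rho(\rho-W)=R\rho W(h-R-H).
\end{equation}
For elliptic and parabolic equations with this principal part and smooth coefficients, bounds on $u$ and $\nabla u$ give interior H\"older bounds on $\nabla u$, and then bounds on all derivatives. See \cite[Chapter 13]{GT} and \cite[Chapter XII]{Li}.

\subsection{Convexity of the solutions}

The second fundamental form $A$ of any hypersurface satisfies
\begin{equation}\label{simons}
\nabla^2h=\nabla_{x^T}A+A-hA^2,\qquad \Delta A=\nabla^2H+HA^2-|A|^2A,
\end{equation}
with derivatives taken on $\Sigma$. Let $\cL=\Delta-\nabla_{x^T}$. The next lemma is a variant of Lee's theorem \cite{Le} on mean convex solutions.

\begin{lem}\label{convex}
If $u$ is smooth on $M$ and $Q[u]=0$, then its graph is strictly convex.
\end{lem}

\begin{proof}
Since $H=h-R$, \eqref{simons} gives
\[
\cL A=(1-|A|^2)A-RA^2,\qquad \cL h=(1-|A|^2)h-R.
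\]
Let $\kappa_1$ be the least principal curvature and let $\alpha=\min(\kappa_1/h)$. The tensor $A-\alpha h\,\mathrm{Id}$ is nonnegative and has a unit null vector $e$ at some point. There
\[
0\leq\cL(A-\alpha h\,\mathrm{Id})(e,e)=-R\alpha^2h^2+R\alpha .
\]
Hence $\alpha\geq0$, so $A\geq0$ and $\cL A\leq A$. It follows that $\cL\kappa_1\leq\kappa_1$ in the barrier sense. As $\kappa_1>0$ where $|x|$ is largest, the strong maximum principle gives $\kappa_1>0$ everywhere.
\end{proof}

\subsection{The energy and the hyperplanes}

Regard $\rho$ and $N=\rho^2-n\eps$ as functions of $u$, and set
\[
a(u)=\rho^ne^{-R^2(\rho^2-1)/2},\qquad b(u)=\int_u^\infty e^{\eps s}a(s)\,ds .
\]
Then $a'=-Na$. Define the energy density and the energy by
\[
F(u)=R^2\big(a(u)W-b(u)\big),\qquad E(u)=\int_MF(u).
\]
Up to a positive factor, $E$ is the Gaussian area of the graph minus $R$ times the Gaussian volume outside it. For a variation $\dot u=\varphi$,
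\begin{equation}\label{first}
\begin{split}
\dot F&=a\Big(\frac{\nabla u\cdot\nabla\varphi}{W}+R^2(\rho-NW)\varphi\Big)\\
&=\Div\Big(\frac{a\varphi\nabla u}{W}\Big)-\frac aWQ[u]\varphi .
\end{split}
\end{equation}

From here until Section \ref{unstable}, $R$ is large in terms of $n$. In particular $N\geq\frac34$ for $u\geq-1$. For $0\leq t<\pi R/2$ and $u\geq-1$ put
\[
p(t)=-R^2\log\cos\frac tR,\qquad g(u)=R\sqrt{e^{2\eps(u+1)}-1},\qquad I(t)=a(p(t)).
\]
We have $p'=g(p-1)=R\tan(t/R)\geq t$ and $I(0)=1$. Therefore
\begin{equation}\label{decay}
I(t')\leq e^{-(t'^2-t^2)/4}\,I(t)\qquad\text{for }t\leq t'.
\end{equation}

Let $d_\xi$ denote the distance in $M$ from $\xi$. On the open hemisphere about $\xi$, the function
\[
u_{\xi,s}=s+p(d_\xi)
\]
has as its graph the hyperplane orthogonal to $\xi$ at distance $Re^{\eps s}$ from the origin. Let $e(s)$ be the integral of $F(u_{\xi,s})$ over this hemisphere.

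\begin{lem}\label{density}
There are $c,C>0$, depending only on $n$, such that:
\begin{enumerate}
\item $e(s)\leq e(0)-cs^2$ for $|s|\leq1$.
\item Where $u\geq2n+2$ and $|\nabla u|\leq2g(u)$, we have
\[
a(u)\leq F(u)\leq Cu\rho^2a(u).
\]
In this range the logarithmic derivative of $u\rho^2a(u)$ is at most $-\frac12$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{Q} and \eqref{first}, $e'(s)=-R^2(e^{\eps s}-1)\int\rho a$. The unit ball about $\xi$ contributes at least $c$ to the integral, which proves (1).

The logarithmic derivative in (2) is $1/u+2\eps-N\leq\frac14+(n+2)\eps-1\leq-\frac12$. Next,
\[
F(u)=R^2(W-1)a(u)+\int_u^\infty\big(R^2e^{2\eps s}(1-e^{-\eps s})-n\big)a(s)\,ds .
\]
Here $0\leq R^2(W-1)\leq2g^2\leq Cu\rho^2$. For $s\geq2n+2$ we have $n+1\leq R^2(1-e^{-\eps s})\leq s$. So the integrand lies between $-a'(s)$ and $se^{2\eps s}a(s)$, and integration gives (2).
\end{proof}

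Fix an angle $\theta\in[\frac\pi4,\frac\pi2)$. From now on, positive constants $c,C,C_0,C_1$ depend only on $n$ and $\theta$, and $\delta>0$ is small in terms of $n$ and $\theta$. Bending a hyperplane slightly produces barriers.

\begin{lem}\label{barrier}
Where $d_\xi\leq\theta R$, the functions $v^\pm_\xi=p((1\pm\delta)d_\xi)\pm\delta$ satisfy
\[
\pm Q[v_\xi^\pm]\leq\delta\big(C_0-\tfrac12d_\xi^2\big).
\]
\end{lem}

\begin{proof}
Put $\tau=1\pm\delta$, $z=d_\xi/R$ and $v=v_\xi^\pm$. Then $W^2=1+\tau^2\tan^2\tau z$, and
\[
\sigma^{ij}v_{ij}=\tau^2W^{-2}\sec^2\tau z+(n-1)\tau\tan\tau z\cot z=n+O(\delta).
\]
Also $R^2(\rho^2-W^2)=(1-\tau^2)R^2\tan^2\tau z+O(\delta)$. The last term of $Q$ is this quantity multiplied by $\rho/(\rho+W)\in[\frac13,1]$.
\end{proof}

\subsection{A change of variable}

Define the decreasing function
\[
\Psi(u)=\int_u^\infty a(s)e^{s/2}\,ds .
\]
Since $\Psi''=-(N-\frac12)\Psi'$, we have
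\begin{equation}\label{Psi}
\Psi(u)\leq4a(u)e^{u/2}\qquad\text{for }u\geq-1 .
\end{equation}
As $R\to\infty$, $\Psi$ tends to $2e^{-u/2}$, so in the limit this is the familiar substitution by the square root of the density.

The \emph{segment} between Lipschitz functions $u_0,u_1>-1$ is the path $u_\tau$, $0\leq\tau\leq1$, given by
\[
\Psi(u_\tau)=\Psi(u_0)+\tau f,\qquad f=\Psi(u_1)-\Psi(u_0).
\]
Dots denote derivatives in $\tau$, and $\varphi=\dot u_\tau=f/\Psi'(u_\tau)$.

\begin{lem}\label{segment}
If $u_0$ and $u_1$ satisfy
\begin{equation}\label{slope}
|\nabla u|\leq(1+2\delta)g(u)\quad\text{a.e.},
\end{equation}
then so does $u_\tau$. Along any segment,
\begin{equation}\label{second}
\ddot F=\frac aW\sigma^{ij}\eta_i\eta_j+aV\varphi^2,\qquad \eta=\nabla\varphi-\tfrac12W^2\varphi\nabla u,
\end{equation}
where
\[
V=\frac{R^2}2\Big[\rho(\rho-1)+(W-1)\Big(\rho^2-\frac{W(W+1)}2\Big)\Big]-\frac{nW}2-\frac{2\rho^2}W+\rho .
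\]
If \eqref{slope} holds and $0\leq u\leq p((1+2\delta)\theta R)+1$, then $V\geq\frac u4-C_1$.
\end{lem}

\begin{proof}
Condition \eqref{slope} reads $|\nabla\Psi(u)|\leq(1+2\delta)|\Psi'|g$. The derivative of $|\Psi'|g$ with respect to $\Psi$ is
\[
(N-\tfrac12)g-g'=(N-\tfrac12-\eps)g-1/g .
\]
This increases with $u$, so it decreases with $\Psi$. Thus $|\Psi'|g$ is a concave function of $\Psi$, and the first claim follows.

Differentiate the first line of \eqref{first}, using $\dot\varphi=(N-\frac12)\varphi^2$ and $N'=2\eps\rho^2$. The result is
\[
\frac{\ddot F}a=\frac{\sigma^{ij}\varphi_i\varphi_j-\varphi\nabla u\cdot\nabla\varphi}{W}
+\Big(\frac{R^2}2(NW-\rho)+\rho-\frac{2\rho^2}W\Big)\varphi^2 .
\]
Since $\sigma^{ij}u_j=u_i/W^2$, completing the square subtracts $\frac14R^2W(W^2-1)$ from the coefficient of $\varphi^2$. This gives \eqref{second}.

In the last claim, $\rho$ and $W$ lie in $[1,C]$, and \eqref{slope} implies
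\[
\tfrac12W(W+1)-\rho^2\leq W^2-\rho^2\leq C\delta(\rho-1)+C\eps .
\]
Hence $V\geq\frac12(1-C\delta)R^2(\rho-1)-C$. Finally, $R^2(\rho-1)\geq u$.
\end{proof}

\section{The behavior of the solutions}

We shall fix constants $L$ and $\Lambda$ depending only on $n$ and $\theta$. We then take any sufficiently small $\delta$, next a sufficiently small $s_0\in(0,\delta^2]$, and last a sufficiently large $D$. We assume $R\geq D$. None of these choices depends on $R$ or on the number of faces.

\subsection{The behavior of the energy near a polytope}

Near a face point, the second variation is modeled on the operator $-\Delta+\frac{|y|^2}4-\frac n2-1$ on $\mathbb{R}^n$. Its eigenvalues are $-1,0,1,\dots$. The components of $(2\pi)^{-n/4}e^{-|y|^2/4}(1,y)$ form an orthonormal basis of the first two eigenspaces. So the quadratic form
\[
q(f)=\int\Big(|\nabla f|^2+\Big(\frac{|y|^2}4-\frac n2-1\Big)f^2\Big)+\Big|\int f\zeta\,(1,y)\Big|^2
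\]
is at least $\int f^2$ when $\zeta=\sqrt2(2\pi)^{-n/4}e^{-|y|^2/4}$. Cutting off far away, we fix a smooth, radial, compactly supported $\zeta\geq0$ for which $q(f)\geq\frac34\int f^2$.

Let $q_L$ be the same form with the integrals taken over $B_L$. For large $L$,
\begin{equation}\label{spectral}
q_L(f)\geq c\|f\|_{H^1(B_L)}^2\qquad\text{for all }f\in H^1(B_L).
\end{equation}
To see this, take $\chi_1^2+\chi_2^2=1$, where $\chi_1$ is supported in $B_L$, equals $1$ on $B_{L/2}\supset\operatorname{supp}\zeta$, and $|\nabla\chi_i|\leq C/L$. Then
\[
q_L(f)\geq q(\chi_1f)+q_L(\chi_2f)-CL^{-2}\int f^2\geq\frac12\int f^2 .
\]
The potential is bounded below, so \eqref{spectral} follows. Fix such an $L$, with also $L^2\geq32(C_0+C_1+n+1)$.

A \emph{configuration} is a finite, possibly empty, set $X\subset M$ of points at mutual distance at least $D$, with a \emph{height} $s_\xi\in[-s_0,s_0]$ attached to each $\xi\in X$. Its \emph{separation} is the least distance between two of its points. Its \emph{covering radius} is $\max_M\dist(\cdot,X)$. Put
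\[
d_X=\min\{\dist(\cdot,X),\theta R\},\qquad p_\pm(t)=p((1\pm2\delta)t)\pm2\delta .
\]
Let $\cK_X$ be the set of Lipschitz functions on $M$ satisfying \eqref{slope} and
\begin{equation}\label{obstacles}
p_-(d_X)\leq u\leq p_+(d_X).
\end{equation}
Condition \eqref{slope} says that $p^{-1}(u+1)$ is $(1+2\delta)$-Lipschitz. So $\cK_X$ is compact in $C^0$, is closed under maxima and minima, and contains $p_\pm(d_X)$. By Lemma \ref{segment} it contains the segment between any two of its elements.

To hold the faces in place, let $y\in T_\xi M$ be the normal coordinate at $\xi$. Put $Z_\xi=\zeta(y)(1,y)$ and
\[
\mu_{\xi,s}(u)=\int_M\big(\Psi(u)-\Psi(u_{\xi,s})\big)Z_\xi,\qquad
\Pi_X(u)=\frac12\sum_{\xi\in X}|\mu_{\xi,s_\xi}(u)|^2 .
\]

\begin{lem}\label{coercive}
Let $u_0,u_1$ satisfy \eqref{slope} and \eqref{obstacles} on an open set $O$. Along their segment, $\ddot F\geq a\varphi^2$ a.e.\ on $O\cap\{d_X\geq L\}$. If $\xi\in X$ and $B_L(\xi)\subset O$, then
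\[
\int_{B_L(\xi)}\ddot F+\Big|\int fZ_\xi\Big|^2\geq c\int_{B_L(\xi)}f^2 .
\]
In particular, $E+\Pi_X$ is strictly convex along nonconstant segments in $\cK_X$.
\end{lem}

\begin{proof}
Where $d_X\geq L$ we have $u\geq L^2/4$, so $V\geq1$ by Lemma \ref{segment}.

On $B_L(\xi)$ we have $|\nabla u|\leq C$ and $u=\frac12|y|^2+O(\delta+\eps)$, and the metric is Euclidean up to $O(\eps)$. Moreover
\begin{gather*}
a/\Psi'^2=1+O(\eps),\qquad V=\frac u2-\frac n2-1+O(\eps),\\
\Psi'\eta=\nabla f+\big(N-\tfrac12-\tfrac12W^2\big)f\nabla u=\nabla f+O(\eps)f .
\end{gather*}
By \eqref{second}, the left side of the asserted inequality is at least $q_L(f)-C(\delta+\eps)\|f\|_{H^1}^2$. Now apply \eqref{spectral}.
\end{proof}

The density $F$ is convex in $\nabla u$, so $E$ is lower semicontinuous under uniform convergence with bounded Lipschitz constants. Hence $E+\Pi_X$ has a minimizer $u_X$ in $\cK_X$, which is unique by Lemma \ref{coercive}. Define
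\[
\cE(X)=E(u_X)+\Pi_X(u_X).
\]

The function $\cE$ is upper semicontinuous on configurations with a fixed number of points. Indeed, if $X_j\to X$, then
\[
\max\{p_-(d_{X_j}),\min\{u_X,p_+(d_{X_j})\}\}
\]
belongs to $\cK_{X_j}$. These functions tend to $u_X$ uniformly and in $W^{1,1}$, with bounded gradients, so their energies converge.

\subsection{The behavior of the energy when a face is added}

A new face changes $\cE$ by the energy of a hyperplane, up to an error controlled by the distance to the other faces.

\begin{prop}\label{add}
Let the configuration $X^+$ be obtained from $X$ by adding a point $\xi$ of height $s$. Then $\cE(X^+)\leq\cE(X)+e(s)$. Moreover, let $D/2\leq t\leq\theta R$.
\begin{enumerate}
\item If $\dist(\xi,X)=2t$, then
\[
\cE(X^+)-\cE(X)\leq e(s)-I((1+3\delta)t).
\]
\item If $\dist(\xi,X)\geq2t$, then
\[
\cE(X^+)-\cE(X)\geq e(0)-I((1-8\delta)t)-C|s|+c\int_{B_L(\xi)}(u_{X^+}-u_{\xi,0})^2 .
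\]
\end{enumerate}
\end{prop}

\begin{proof}
Extend $u_{\xi,s}$ by $+\infty$ outside its hemisphere. The function $\min\{u_X,u_{\xi,s}\}$ lies in $\cK_{X^+}$. For $D$ large, it equals $u_{\xi,s}$ on $B_L(\xi)$ and equals $u_X$ on $\{d_X\leq L\}$. Put $w=\max\{u_X,u_{\xi,s}\}$. The densities of the minimum and the maximum add up to $F(u_X)+F(u_{\xi,s})$ almost everywhere, so
\[
\cE(X^+)\leq\cE(X)+e(s)-\int_{\{d_\xi<\pi R/2\}}F(w).
\]
Since $w\geq p_-(D/2)\geq2n+2$, Lemma \ref{density} gives $F(w)\geq a(w)>0$. This proves the first assertion.

In case (1), $w\leq p_+(t+1)$ on the unit ball about the midpoint between $\xi$ and a nearest point of $X$. The integral is therefore at least $cI((1+2\delta)(t+1))$. By \eqref{decay}, this exceeds $I((1+3\delta)t)$ when $D$ is large.

For (2), write $u=u_{X^+}$, $t_1=(1-5\delta)t$, and
\[
O=\{u<p_-(d_X)\},\qquad B=B_{t_1}(\xi).
\]
On $O$ we have $d_{X^+}=d_\xi<d_X$, and hence $d_X\geq t$. Also $B\subset O$, because $p_+(t_1)<p_-(t)$. On $O\setminus B$ we have $u\geq p_-(t_1)$, so $F(u)\geq0$ there. Using $\max\{u,p_-(d_X)\}\in\cK_X$ as a competitor for $\cE(X)$, we obtain
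\begin{equation}\label{remove}
\cE(X^+)-\cE(X)\geq\int_BF(u)+\frac12|\mu_{\xi,0}(u)|^2-C|s|-\int_OF(p_-(d_X)).
\end{equation}

Apply Taylor's formula on $B$ along the segment from $u_{\xi,0}$ to $u$. Since $Q[u_{\xi,0}]=0$, formula \eqref{first} and Lemma \ref{coercive} give
\begin{equation}\label{taylor}
\begin{split}
\int_BF(u)+\frac12|\mu_{\xi,0}(u)|^2\geq{}&\int_BF(u_{\xi,0})+c\int_{B_L(\xi)}f^2\\
&-e^{-p(t_1)/2}R\sin\frac{t_1}R\int_{\partial B}f ,
\end{split}
\end{equation}
where $f=\Psi(u)-\Psi(u_{\xi,0})$. On $\partial B$, \eqref{Psi} yields
\[
f\leq\Psi(p_-(t_1))\leq Ce^{p(t_1)/2}I((1-7\delta)t).
\]
So the last line of \eqref{taylor} is at least $-Ct^nI((1-7\delta)t)$.

Two errors remain: the integral of $F(p_-(d_X))$ over $O$, and that of $F(u_{\xi,0})$ outside $B$. In both cases the function is at least $p_-(\max\{d_\xi,t_1\})$. By Lemma \ref{density}(2), its density is at most
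\[
Ct^2I((1-7\delta)t)\exp\big(-\tfrac18(d_\xi^2-t_1^2)_+\big).
\]
The three errors thus add up to at most $Ct^{n+2}I((1-7\delta)t)$. For $D$ large, \eqref{decay} bounds this by $I((1-8\delta)t)$. Since $|f|\geq c|u-u_{\xi,0}|$ on $B_L(\xi)$, (2) follows from \eqref{remove} and \eqref{taylor}.
\end{proof}

\begin{cor}\label{flat}
For every configuration $X$ and every $\xi\in X$, we have $|u_X-u_{\xi,0}|\leq\delta^2$ on $B_L(\xi)$.
\end{cor}

\begin{proof}
Compare the first assertion of Proposition \ref{add} with part (2) for $t=D/2$. This gives
\[
\int_{B_L(\xi)}(u_X-u_{\xi,0})^2\leq C\big(s_0+I(D/4)\big)\leq C\big(s_0+e^{-D^2/64}\big).
\]
Both functions are $C$-Lipschitz on this ball, so it suffices to take $s_0$ small and $D$ large.
\end{proof}

\subsection{Relation between the minimizers and the equation}

We first show that the constraints defining $\cK_X$ do not enter the equation for $u_X$.

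\begin{prop}\label{regular}
Suppose that $X$ has covering radius less than $\theta R$. Then $u=u_X$ is smooth and satisfies
\[
p_-(d_X)+\delta\leq u\leq p_+(d_X)-\delta,\qquad Q[u]=-We^{u/2}\beta,
\]
where $\beta=\sum_{\xi\in X}\mu_{\xi,s_\xi}(u)\cdot Z_\xi$.
\end{prop}

\begin{proof}
\emph{Step 1: an auxiliary problem.}
The smooth function $\beta$ is supported in $\{d_X\leq L/2\}$, and $\|\beta\|_{C^1}\leq C\delta^2$ by Corollary \ref{flat}. Let $\chi$ be a smooth cutoff, equal to $1$ on $\{d_X\leq L/2\}$ and supported in $\{d_X<L\}$, with $0\leq\chi\leq1$ and $|\nabla\chi|\leq C$. Fix $\Lambda>5C_0$ with $\Lambda\geq\int|Z_\xi|^2$. For a function $w$, define
\[
J_w(v)=E(v)+\int\beta\,\Psi(v)+\frac\Lambda2\int\chi\big(\Psi(v)-\Psi(w)\big)^2 .
\]
By Lemma \ref{coercive} and the Cauchy--Schwarz inequality, $J_w$ is strictly convex along segments in $\cK_X$. The functionals $J_u$ and $E+\Pi_X$ have the same first derivative at $u$. Hence $u$ is the unique minimizer of $J_u$ in $\cK_X$.

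Averaging against a radial kernel on $M$ commutes with rotations, so it does not increase Lipschitz constants. Mollifying $p^{-1}(u+1)$ in this way, we approximate $u$ uniformly by smooth functions $w$ that satisfy \eqref{slope} and $|w-u|\leq\delta^2$. By \eqref{first}, the Euler--Lagrange equation of $J_w$ is
\begin{equation}\label{aux}
Q[v]=Wk,\qquad k=k(\omega,v)=e^{v/2}\big(\Lambda\chi\,(\Psi(w)-\Psi(v))-\beta\big).
\end{equation}
We shall solve it with $v\in\cK_X$.

\emph{Step 2: barriers.}
Mollify $d_X$ at scale $1$, and interpolate between $d_X$ and the result on $\{D/4\leq d_X\leq D/3\}$. This gives a function $\tilde d$, smooth off $X$, which equals $d_X$ on $\{d_X\leq D/4\}$ and elsewhere satisfies
\[
|\tilde d-d_X|\leq1,\qquad|\nabla\tilde d|\leq1+C/D,\qquad|\nabla^2\tilde d|\leq C .
\]
Put
\[
v^-=p((1-\delta)\tilde d)-\delta,\qquad v^+=p((1+\delta)d_X)+\delta .
\]
Then $v^-$ is smooth, and $v^+$ is locally the minimum of the functions $v_\xi^+$ belonging to the nearest points $\xi$. For $D$ large,
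\[
p_-(d_X)+\delta\leq v^-<v^+\leq p_+(d_X)-\delta .
\]

On the support of $\chi$, Corollary \ref{flat} gives $\delta/2\leq\pm(v^\pm-w)\leq C\delta$. For bounded $s$ we have $|\Psi'(s)|=(1+O(\eps))e^{-s/2}$. It follows that $\pm k(\cdot,v^\pm)\geq\Lambda\chi\delta/5$, and that $|k|\leq C\delta$ between $v^-$ and $v^+$. By Lemma \ref{barrier}, wherever $\xi$ is a nearest point of $X$,
\[
\pm\big(Q[v_\xi^\pm]-Wk\big)\leq\delta\big(C_0-\tfrac12d_\xi^2-\tfrac15\Lambda\chi\big)<0 .
\]

It remains to examine $v^-$ on $\{d_X\geq D/4\}$, where $k=0$. There $t=(1-\delta)\tilde d$ satisfies $|\nabla t|\leq1-\delta/2$. Hence $R^2(\rho^2-W^2)\geq\frac\delta2t^2-C$, and
\[
Q[v^-]\geq c\delta t^2-C(1+t)>0
\]
for $D$ large. So $v^-$ and $v^+$ are strict barriers for \eqref{aux}.

\emph{Step 3: existence.}
Solve $\partial_\tau v=Q[v]-Wk$ with initial value $v^-$. By the maximum principle, $v$ increases with $\tau$ and stays below $v^+$. At a spatial maximum of $|\nabla v|^2$ we have $v_{ij}v_j=0$, and the curvature of $M$ has a favorable sign. Differentiating the equation there gives
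\[
\tfrac12\partial_\tau|\nabla v|^2\leq(2\rho^2-\rho W-W\partial_vk)|\nabla v|^2+W|\partial_\omega k||\nabla v| .
\]
Since $\partial_vk\geq k/2\geq-C\delta$, the right side is negative once $|\nabla v|$ exceeds a constant, which may depend on $R$ and $w$. The flow therefore exists for all time with uniform estimates. It increases to a smooth solution $v=v_w$ of \eqref{aux} with $v^-\leq v\leq v^+$.

\emph{Step 4: the bound $|\nabla v|\leq g(v)$.}
This bound says that $h\geq Re^{-\eps}$ on the graph of $v$. Suppose that it fails at a minimum point of $h$. The trace of the first identity in \eqref{simons} gives $H+\langle x,\nabla^\Sigma H\rangle\geq0$ at that point. Substitute $H=h-R-k/(R\rho)$ and use \eqref{graph} to get
\begin{equation}\label{minh}
R^2\rho W(W-\rho)\leq-k-\nabla v\cdot\nabla k ,
\end{equation}
where $\nabla k$ is the gradient of $k(\omega,v(\omega))$. As $W>e^\eps\rho$, the left side is at least
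\[
\tfrac12\rho R^2(W^2-\rho^2)\geq\tfrac12\rho\big(|\nabla v|^2-g(v)^2+2\rho^2\big)>0 .
\]
So the point lies in the support of $\chi$. There $g(v)\leq C$, and the left side of \eqref{minh} is at least $c(1+|\nabla v|^2)$. On the other hand,
\[
\nabla k=\Lambda\chi e^{v/2}\big(|\Psi'(v)|\nabla v-|\Psi'(w)|\nabla w\big)+O\big(\delta(1+|\nabla v|)\big).
\]
Since $|v-w|\leq C\delta$ and $w$ satisfies \eqref{slope},
\[
|\Psi'(v)||\nabla v|-|\Psi'(w)||\nabla w|\geq|\Psi'(v)|g(v)-(1+2\delta)|\Psi'(w)|g(w)\geq-C\delta .
\]
The right side of \eqref{minh} is thus at most $C\delta(1+|\nabla v|^2)$, a contradiction for small $\delta$.

\emph{Step 5: passing to the limit.}
We now know that $v_w\in\cK_X$. Being a critical point of $J_w$, it minimizes $J_w$ in $\cK_X$. As $w\to u$, the functionals $J_w$ converge to $J_u$ uniformly on $\cK_X$. Compactness and Step 1 then give $v_w\to u$ uniformly. Both $\nabla v_w$ and $\Div(\nabla v_w/W)$ are bounded independently of $w$, so the $v_w$ are bounded in $C^{1,\alpha}$ for some $\alpha>0$. Hence $u$ is a $C^{1,\alpha}$ weak solution of $Q[u]/W=-e^{u/2}\beta$, and it is smooth by elliptic regularity. It also lies between $v^-$ and $v^+$.
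\end{proof}

The remaining term $\beta$ vanishes when the configuration maximizes $\cE$.

\begin{prop}\label{critical}
Let $G\subset O(n+1)$ be finite. Let $X$ be a $G$-invariant $m$-point configuration with separation greater than $D$, covering radius less than $\theta R$, and all $|s_\xi|<s_0$. Suppose that $X$ is a local maximum of $\cE$ among $G$-invariant $m$-point configurations.

Then the graph of $u_X$ is a strictly convex, $G$-invariant solution of \eqref{main} with $m$ faces. Its face points are at mutual distance at least $1$, its symmetry group is finite, and
\begin{equation}\label{close}
\big|\rho-\sec(d_X/R)\big|\leq C\delta .
\end{equation}
\end{prop}

\begin{proof}
By uniqueness, $u=u_X$ is $G$-invariant. The function $Y\mapsto\Pi_Y(u)$ is smooth in the positions and heights of $Y$, and its gradient $T$ at $X$ is $G$-invariant. Let $X_\tau$ be a smooth path of invariant configurations starting at $X$ with velocity $T$.

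Any uniform limit of the functions $u_{X_\tau}$ as $\tau\to0$ lies in $\cK_X$. Since $\cE(X_\tau)\leq\cE(X)$, such a limit minimizes $E+\Pi_X$, so $u_{X_\tau}\to u$. By Proposition \ref{regular}, $u_{X_\tau}\in\cK_X$ for small $\tau$. Therefore
\[
E(u_{X_\tau})+\Pi_{X_\tau}(u_{X_\tau})\leq\cE(X)\leq E(u_{X_\tau})+\Pi_X(u_{X_\tau}).
\]
Cancel $E$, divide by $\tau>0$ and let $\tau\to0$. We find $|T|^2\leq0$. Thus each $(\xi,s_\xi)$ is a critical point of $(\xi,s)\mapsto|\mu_{\xi,s}(u)|^2$.

We compute the differential of $(s,\xi)\mapsto\mu_{\xi,s}(u)$ in a frame that is parallel along geodesics from $\xi$. The terms in which the derivative falls on $Z_\xi$ are $O(\delta^2)$, by Corollary \ref{flat}. The remaining term is the matrix
\[
\int|\Psi'(u_{\xi,s})|\,\zeta\;(1,y)\otimes\Big(1,-p'(|y|)\frac y{|y|}\Big).
\]
By symmetry it is diagonal, with diagonal entries of size at least $c$. So the differential is invertible, and $\mu_{\xi,s_\xi}(u)=0$. Hence $\beta=0$ and $Q[u]=0$. Lemma \ref{convex} gives strict convexity, and \eqref{obstacles} gives \eqref{close}.

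At a local minimum of $u$, the equation yields $R^2\rho(\rho-1)\leq n$, so $u\leq n$. By \eqref{obstacles}, such a point lies in some ball $B_{L/2}(\xi)$ with $\xi\in X$. On $B_L(\xi)$ we have $|u|+|\nabla u|\leq C$, and the coefficients of $Q$ have derivatives bounded independently of $R$. Interior estimates bound $u$ in $C^3(B_{L/2}(\xi))$. Interpolating with Corollary \ref{flat}, we see that $u$ is $C^2$-close to $p(d_\xi)$ on this ball when $\delta$ is small. So $\nabla^2u>0$ there, and $u$ has exactly one local minimum in the ball, at distance less than $1$ from $\xi$.

There are thus exactly $m$ face points, and they are at mutual distance at least $1$ because $D$ is large. They span $\mathbb{R}^{n+1}$, since $\theta R+1<\pi R/2$. A symmetry is determined by the way it permutes them, so the symmetry group is finite.
\end{proof}

We need one more consequence of Proposition \ref{add}. Let $X$ and $X_0$ be $m$-point configurations with separations $2t,2t_0\leq2\theta R$, where $X_0$ has zero heights. Build each of them from the empty configuration one point at a time, ending for $X$ with a point of a closest pair. With Lemma \ref{density}(1), we find that $\cE(X)\geq\cE(X_0)$ implies
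\begin{equation}\label{compare}
c\sum_{\xi\in X}s_\xi^2+I((1+3\delta)t)\leq m\,I((1-8\delta)t_0).
\end{equation}
If $m$ is fixed and $t_0\to\infty$, then \eqref{decay} shows that eventually
\begin{equation}\label{interior}
\max_{\xi\in X}|s_\xi|<s_0,\qquad(1+3\delta)t\geq(1-9\delta)t_0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{shapes}(1)]
Call the given set $Y_0$, and choose $\theta$ larger than its angular covering radius. Let $\mathcal O$ be the compact family of images of $Y_0$ under orthogonal maps commuting with $G$. Let $\mathcal N$ consist of the $G$-invariant $m$-point subsets of $\mathbb{S}^n$ within Hausdorff distance $r$ of a member of $\mathcal O$.

For small $r>0$, the family $\mathcal N$ is compact. Its members have covering radius less than $\theta$, and hence $\ell<2\theta$. By jamming and compactness, there is $\kappa>0$ such that the members at distance exactly $r$ from $\mathcal O$ have $\ell\leq(1-\kappa)\ell(Y_0)$. Take $\delta\leq r$ so small that $(1+3\delta)(1-\kappa)<1-9\delta$.

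For large $R$, maximize $\cE$ over the configurations $RY$, $Y\in\mathcal N$, with $G$-invariant heights. A maximizer exists by upper semicontinuity. Apply \eqref{interior} with $X_0=RY_0$. It shows that the heights of the maximizer lie in $(-s_0,s_0)$, and that $Y$ is at distance less than $r$ from $\mathcal O$. Proposition \ref{critical} now gives a solution.

After an orthogonal map commuting with $G$, the set $Y$ is within $r$ of $Y_0$. The radial function of $P_Y$ is $\sec\dist(\cdot,Y)$. By \eqref{close}, the rescaled solution is within $Cr$ of $\partial P_{Y_0}$. Letting $r\to0$ slowly as $R\to\infty$ proves the convergence.

Finally, let $Y_0$ be the set of facet normals of a regular polytope, and let $G$ be its symmetry group. The stabilizer of each normal fixes only the line through that normal. So no other invariant $m$-point set lies near $Y_0$, and $Y_0$ is $G$-jammed.
\end{proof}

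\begin{proof}[Proof of Theorem \ref{faces}]
First let $n+2\leq m\leq2n+2$. Take a product of $m-n-1$ centered regular simplices of inradius $1$, whose positive dimensions add up to $n+1$. It has $m$ facets. In the product of the symmetry groups of the factors, the stabilizer of each facet normal fixes only the line through it. The preceding proof therefore gives the required solutions for all large $R$. These finitely many values of $m$ are absorbed into $C_n$.

Now let $m\geq2n+3$, and let $\ell_m$ be the maximum of $\ell$ over $m$-point sets. At most $2n+2$ unit vectors in $\mathbb{R}^{n+1}$ can have pairwise nonpositive inner products \cite{Ra}. Hence $\ell_m\leq\ell_{2n+3}<\pi/2$. Choose $\theta$ and then $\delta$, depending only on $n$, so that
\[
\gamma:=\frac{1+3\delta}{1-8\delta}<2,\qquad\gamma\,\ell_{2n+3}<\theta .
\]
Choose $C_n\geq D$ so that $m$ balls of radius $2D$ cannot cover $M$ when $R\geq C_nm^{1/n}$. For such $R$, the $m$-point configurations form a nonempty compact set. Let $X$ maximize $\cE$ on it. We check the hypotheses of Proposition \ref{critical} with $G$ trivial.

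Changing one height $s_\xi$ to $0$ does not increase $\cE$. Applying Proposition \ref{add} to $X\setminus\{\xi\}$, we get $e(0)-I(D/4)\leq e(s_\xi)$. So $cs_\xi^2\leq e^{-D^2/64}$, and $|s_\xi|<s_0$ for $D$ large.

Let $2t\leq\ell_mR$ be the separation of $X$. Remove one point of a closest pair, and call the remaining configuration $X'$. Let $2t'\geq2D$ be the covering radius of $X'$, and put $t''=\min\{t',\theta R\}$. Add to $X'$, with height $0$, a point of $M$ farthest from $X'$. The resulting configuration has energy at most $\cE(X)$. The two parts of Proposition \ref{add} give
\[
e(0)-I((1-8\delta)t'')\leq\cE(X)-\cE(X')\leq e(0)-I((1+3\delta)t).
\]
As $I$ is decreasing, $t''\leq\gamma t<\theta R/2$. Hence $t''=t'$. The covering radius of $X$ is at most $2t'<\theta R$, and its separation is $2t>t'\geq D$. Proposition \ref{critical} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shapes}(2)]
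Fix $m$, and compare the maximizer $X$ above with a configuration of separation $\ell_mR$ and zero heights. For large $R$, \eqref{interior} gives
\[
\ell(X/R)\geq\frac{1-9\delta}{1+3\delta}\,\ell_m .
\]
The construction works for every small $\delta$, so we may let $\delta\to0$ slowly as $R\to\infty$. Every limit of the sets $X/R$ then maximizes $\ell$ and has covering radius at most $\theta$. The convergence of the hypersurfaces follows from \eqref{close}.
\end{proof}

\subsection{The behavior of the flow when the sphere is unstable}\label{unstable}

In this subsection $R>0$ need not be large.

\begin{proof}[Proof of Theorem \ref{explicit}]
Let the constant function $t_*$ represent the sphere of radius $r_0$ in Example \ref{basic}. By \eqref{first}, $t_*$ is the strict maximum of $E$ among constant functions. Let $Y$ be the invariant harmonic. Linearizing \eqref{Q} gives
\[
E''(t_*)[Y,Y]=\eps\,a(t_*)\big(j(j+n-1)-n-r_0^2\big)\int_MY^2 .
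\]
Since $R=r_0-n/r_0$, the hypothesis says that $r_0^2>(j-1)(j+n)$. The second variation is therefore negative.

Because $\int Y=0$, we have
\[
E(t+\alpha Y)=E(t)+\tfrac12\alpha^2E''(t)[Y,Y]+O(\alpha^3)
\]
uniformly for $|t-t_*|\leq1$. Fix a small $\alpha>0$. Then all these functions $t+\alpha Y$ have strictly convex, $G$-invariant graphs and energy less than $E(t_*)$. The graph for $t=t_*-1$ lies strictly inside the round solution, and the graph for $t=t_*+1$ lies strictly outside it.

Evolve each graph with normal velocity $h-R-H$, that is, by $\partial_\tau u=\rho^{-2}Q[u]$. The flow preserves $G$-invariance, and
\[
\frac{dE}{d\tau}=-\int_M\frac{a\,Q[u]^2}{\rho^2W}.
\]
By \eqref{simons}, the shape operator satisfies
\[
\partial_\tau A=\cL A+(|A|^2-1)A+RA^2 .
\]
The zero order terms vanish on null vectors of $A$, so the tensor maximum principle \cite{Ha} shows that convexity is preserved.

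Consider the set of $t$ for which the flow at some time lies strictly inside the round solution, and the set for which it at some time lies strictly outside. Both sets are open and nonempty. They are disjoint by the comparison principle. Some $t$ therefore belongs to neither, and its flow meets the round solution for as long as it exists.

By John's theorem, a convex body in $\mathbb{R}^{n+1}$ contains a unique ellipsoid of largest volume and lies in the dilation of that ellipsoid by $n+1$ about its center. For a $G$-invariant body, irreducibility forces this ellipsoid to be a ball about the origin. Along our flow we thus have
\[
\frac{r_0}{n+1}\leq|x|\leq(n+1)r_0,\qquad W=\frac{|x|}h\leq n+1 .
\]
So the flow exists for all time with uniform estimates, and $E$ is bounded below along it. Along a sequence of times it converges smoothly to a $G$-invariant solution of energy less than $E(t_*)$. This solution is strictly convex by Lemma \ref{convex}. It is not round, since a $G$-invariant sphere is centered at the origin and would have energy $E(t_*)$.

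For the last assertion, let $G$ permute the coordinates on the hyperplane $\sum x_i=0$ in $\mathbb{R}^{n+2}$. This action is irreducible. The nonzero invariant cubic $\sum x_i^3$ is harmonic on the hyperplane, because its Laplacian is an invariant linear function. So we may take $j=3$.
\end{proof}

\section{Examples of the surfaces}

Take $n=2$. The symmetry groups of the tetrahedron, the cube and the dodecahedron have invariant harmonics of degrees $3$, $4$ and $6$. Theorem \ref{explicit} gives nonround convex surfaces with these symmetries for
\[
\lambda<-\frac8{\sqrt{10}},\qquad\lambda<-\frac{16}{\sqrt{18}},\qquad\lambda<-\frac{38}{\sqrt{40}},
\]
respectively. By Theorem \ref{shapes}(1), each of the five Platonic solids is a rescaled limit of solutions.

Every one of Chang's curves has an axis of reflection, but a convex solution in $\mathbb{R}^3$ need not have a plane of reflection. Robinson \cite{Rob} proved that the vertices of the snub cube form the only $24$-point maximizer of $\ell$ on $\mathbb{S}^2$, up to orthogonal maps. This set has no orientation-reversing symmetry. By compactness of $O(3)$, the surface with $24$ faces in Theorem \ref{shapes}(2) has none either, once $\lambda$ is sufficiently negative. We expect, but have not proved, that all symmetry can be lost.

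\begin{con}
For $n\geq2$ and all sufficiently negative $\lambda$, equation \eqref{main} has a closed convex solution with trivial symmetry group.
\end{con}

\end{document}
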